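\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title[Waves on groups of Heisenberg type]{A short proof of the sharp $L^p$ estimate for waves on groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the M\"uller--Seeger theorem on the $L^p$ regularity of waves on groups of Heisenberg type, endpoint included. It rests on an exact formula for the Poisson kernel at complex time and a single integration by parts. The argument also gives an endpoint bound on the standard Hardy space, uniformly in time.
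\end{abstract}

\maketitle

\section*{Introduction}

For a nonnegative second order operator $L$ on a manifold of dimension $d$, the Cauchy problem
\begin{equation}\label{cauchy}
(\partial_\tau^2+L)U=0,\qquad U|_{\tau=0}=f_0,\qquad \partial_\tau U|_{\tau=0}=f_1
\end{equation}
is solved by $U=\cos(\tau\sqrt L)f_0+L^{-1/2}\sin(\tau\sqrt L)f_1$. One wants to know for which $\gamma$ the inequality
\begin{equation}\label{sob}
\|U(\cdot,\tau)\|_p\lc \|(I+\tau^2L)^{\frac\gamma2}f_0\|_p+\|\tau(I+\tau^2L)^{\frac{\gamma-1}2}f_1\|_p
\end{equation}
holds. For the Euclidean Laplacian and $1<p<\infty$, Miyachi \cite{Mi} and Peral \cite{Pe} found the condition
\[
\gamma\ge\gamma(p):=(d-1)\,|1/p-1/2| .
\]
Seeger, Sogge and Stein \cite{SSS} obtained the same loss of derivatives on compact manifolds, using Fourier integral operators.

The basic nonelliptic example is the sub-Laplacian on the Heisenberg group $\mathbb H_n$, where $d=2n+1$. Here the singular support of the wave kernel, determined by Nachman \cite{Na}, has infinitely many cusps which accumulate at the origin. M\"uller and Stein \cite{MSt} proved \eqref{sob} for $\gamma>\gamma(p)$, and M\"uller and Seeger \cite{MS} reached the endpoint. The exponent cannot be lowered \cite{MMN}. Martini and M\"uller \cite{MM} have since treated all M\'etivier groups by Fourier integral operators with complex phase, but only for $\gamma>\gamma(p)$.

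To our knowledge, the proof in \cite{MS} has remained the only one at the endpoint, and later work \cite{BCGW,MNSS} builds on its constructions. It starts with a parametrix obtained by stationary phase, which is split according to the joint spectrum of $L$ and the central derivatives. One piece is handled by the theory of Fourier integral operators. The others have singular phases and are decomposed three more times. The dyadic frequencies are then combined by means of a new, isotropic Hardy space.

We avoid all these steps by working with $e^{-(\eps-i)\sqrt L}$. The classical subordination formula expresses its kernel exactly as a one-dimensional integral of fractional derivatives of Euclidean Poisson kernels on the center. The real part of the time removes the poles of the phase and supplies the decay in the horizontal variables. As a result, taking absolute values loses essentially only a factor $\eps^{-1/2}$, and \emph{one} integration by parts recovers it. The same computation shows where the kernel is concentrated, and an ordinary Calder\'on--Zygmund decomposition then gives the endpoint. Apart from textbook material, we use only the formula for the heat kernel and Hulanicki's theorem on Schwartz multipliers.

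Several ideas come from earlier work. Subordination to the Mehler kernel, the variable $t$ of \S\ref{sec:sub}, and the phase there (for $\eps=0$) are from \cite{MS}. Greiner, Holcman and Kannai \cite{GHK} had derived integral formulas for the wave kernel on $\mathbb H_n$ from the heat kernel by complex methods. Poisson semigroups at complex time are a familiar tool in multiplier theory; see for instance \cite{Kr}. The splitting in \S\ref{sec:L1} is the one in the usual proof of van der Corput's lemma. Our exceptional sets are those of \cite{SSS}, as adapted in \cite{MS}. For the $\ell^p$ summation of dyadic pieces in \S\ref{sec:int}, compare \cite{PRS}.

On the Heisenberg group the result to be proved reads as follows.

\begin{theorem*}[M\"uller--Seeger]
If $1<p<\infty$ and $\gamma\ge 2n|1/p-1/2|$, then $(I+\tau^2L)^{-\gamma/2}e^{i\tau\sqrt L}$ is bounded on $L^p(\mathbb H_n)$, uniformly in $\tau\in\R$, and \eqref{sob} holds.
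\end{theorem*}

We prove it, as in \cite{MS}, for general symbols and for all groups of Heisenberg type in the sense of Kaplan \cite{Ka}.

\section{Statement of results}

\subsection{\it The groups}
Let $n,m\ge1$ and let $G=\R^{2n}\times\R^m$ with the product
\[
(x,u)(x',u')=(x+x',\,u+u'+\tfrac12[x,x']).
\]
The bracket is bilinear and skew-symmetric. We assume that the matrices defined by $\langle J_\mu x,x'\rangle=\mu\cdot[x,x']$ satisfy $J_\mu^2=-|\mu|^2I$ for all $\mu\in\R^m$. Let $X_j$ be the left invariant vector field equal to $\partial_{x_j}$ at the origin, and put
\[
L=-\sum_{j=1}^{2n}X_j^2,\qquad d=2n+m,\qquad \alpha=\frac{d-1}2=n+\frac{m-1}2 .
\]
Lebesgue measure is a Haar measure. The operator $L$ is homogeneous of degree two under the automorphisms $(x,u)\mapsto(rx,r^2u)$. A \emph{ball} is a left translate of
\[
B_\rho=\{(x,u):|x|\le\rho,\ |u|\le\rho^2\},\qquad |B_\rho|=c\rho^{2n+2m}.
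\]
An \emph{atom} is a function $f$ supported in a ball $B$, with $\int f=0$ and $\|f\|_2\le|B|^{-1/2}$. The standard Hardy space $H^1(G)$ of \cite{FS} consists of the sums of atoms with $\ell^1$ coefficients.

\subsection{\it The theorems}
We write $a\in S^{-\gamma}$ if $a\in C^\infty(\R)$ and $|a^{(k)}(s)|\le C_k(1+|s|)^{-\gamma-k}$ for all $k\ge0$. The main result is \cite[Theorem 1.1]{MS}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $a\in S^{-\gamma(p)}$. Then $a(\tau\sqrt L)e^{i\tau\sqrt L}$ is bounded on $L^p(G)$, uniformly in $\tau\in\R$. Moreover, \eqref{sob} holds for every $\gamma\ge\gamma(p)$.
\end{theorem}

The first step of the proof is an $L^1$ bound, which contains \cite[Theorem 1.2]{MS}.

\begin{theorem}\label{thm:L1}
For $0<\eps\le1$ we have $\|e^{-(\eps-i)\sqrt L}\|_{L^1\to L^1}\lc\eps^{-\alpha}$. Hence, for $h\in C_c^\infty((\frac12,2))$ and $\lambda\ge1$, the operator $h(\lambda^{-1}\sqrt L)e^{i\sqrt L}$ has norm $O(\lambda^\alpha)$ on $L^1(G)$.
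\end{theorem}

The following by-product appears to be new. It answers the question raised after Theorem 1.3 in \cite{MS}, which asks for a Hardy space estimate that is uniform in $\tau$.

\begin{theorem}\label{thm:H1}
If $a\in S^{-\alpha}$, then $a(\tau\sqrt L)e^{i\tau\sqrt L}$ is bounded from $H^1(G)$ to $L^1(G)$, uniformly in $\tau\in\R$.
\end{theorem}

\begin{remarks*}
(i) In \cite{MS} the last exponent in \eqref{sob} is printed as $\frac\gamma2-1$. This is a misprint, since that inequality fails for $p=2$, $\gamma=0$. Our form agrees with \cite[Theorem 1.1]{MM}.

(ii) The case $\tau=0$ is trivial, and dilations reduce all other cases to $\tau=\pm1$. Since $L$ is real, complex conjugation exchanges these two values, with $a$ replaced by $\overline{a(-\,\cdot)}$. So it suffices to prove the operator bounds for $\tau=1$.
\end{remarks*}

\section{Notation}

Constants implied by $\lc$, $\approx$ and $O(\cdot)$ may depend on $G$, on Lebesgue exponents, and on fixed symbols and cutoff functions. They never depend on the parameters $\eps,R,\rho,j,\tau$. Convolution is given by $f*k(g)=\int f(g')k(g'^{-1}g)\,dg'$.

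We fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. We also fix a real $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Z}\psi(2^{-j}s)^2=1$ for $s>0$.

\section{Background on heat and Poisson kernels}

\subsection{\it Schwartz multipliers}
Hulanicki's theorem (\cite{Hu}; see also \cite[\S4.5]{FR}) says the following. If $h$ is a Schwartz function on $[0,\infty)$, then $h(L)$ is convolution with a Schwartz function on $G$. Each Schwartz seminorm of this kernel is at most $C\max_{k\le N}\sup_{\xi\ge0}(1+\xi)^N|h^{(k)}(\xi)|$, for some $C,N$ independent of $h$. Using dilations we get, for some $N$,
\begin{equation}\label{hul}
\sup_{r>0}\|h(r\sqrt L)\|_{L^1\to L^1}\lc\|h\|_{C^N},\qquad h\in C_c^\infty((\tfrac12,2)).
\end{equation}

\subsection{\it The heat kernel}
The convolution kernel $p_s$ of $e^{-sL}$ satisfies
\begin{equation}\label{heat}
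\int_{\R^m}p_s(x,u)e^{-i\mu\cdot u}\,du=\Big(\frac{|\mu|}{4\pi\sinh s|\mu|}\Big)^n\exp\Big(-\frac{|\mu||x|^2}4\coth s|\mu|\Big);
\end{equation}
see \cite{Ga,Cy,Ra}. Both sides are holomorphic in $s$, so \eqref{heat} holds for $\Re s>0$.

\subsection{\it The Euclidean Poisson kernel}
For $\beta\ge0$, $\Re\zeta>0$ and $u\in\R^m$ let
\begin{align*}
P_\beta(\zeta,u)&=(2\pi)^{-m}\int_{\R^m}|\mu|^\beta e^{-\zeta|\mu|+i\mu\cdot u}\,d\mu,\\
D(\zeta,u)&=\min_\pm\big|\zeta\pm i|u|\big|=\big((\Re\zeta)^2+(|u|-|\Im\zeta|)^2\big)^{1/2}.
\end{align*}
Then $\partial_\zeta P_\beta=-P_{\beta+1}$, and $P_0=c_m\zeta(\zeta^2+|u|^2)^{-(m+1)/2}$ by \cite[Ch.~I, Theorem 1.14]{SW} and analytic continuation.

\begin{lemma}\label{lem:P}
Let $\beta\in\{\frac12,\frac32,\dots\}$, $0<\eps\le1$ and $|\Im\zeta|\le\eps^{-1}\Re\zeta$. Then for all $h>0$
\[
\int_{D(\zeta,u)\ge h}|P_\beta(\zeta,u)|\,du\lc_\beta\eps^{-\frac{m-1}2}h^{-\beta}.
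\]
For $h\le\Re\zeta$ the domain of integration is all of $\R^m$.
\end{lemma}

\begin{proof}
We first show, for all $\Re\zeta>0$, that
\begin{equation}\label{Ppoint}
|P_\beta(\zeta,u)|\lc D^{-\beta-\frac{m+1}2}|u|^{-\frac{m-1}2}.
\end{equation}
The larger of the numbers $|\zeta\pm i|u||$ is at least $\max(|\zeta|,|u|)$, and this gives \eqref{Ppoint} for $\beta=0$. The function $P_0(\cdot,u)$ continues analytically, with the same bound up to a constant, to the disc of radius $D/2$ about $\zeta$. Cauchy's inequalities therefore give \eqref{Ppoint} for integer $\beta$. The half-integer case follows from
\[
P_\beta(\zeta,u)=\pi^{-1/2}\int_0^\infty P_{\beta+1/2}(\zeta+s,u)\,s^{-1/2}\,ds
\]
and $D(\zeta+s,u)^2\ge D(\zeta,u)^2+s^2$.

Now $r=|u|$ satisfies $r\le|\Im\zeta|+D\le2D/\eps$. In polar coordinates the integral in the lemma is thus
\[
\lc\int_{D\ge h}\Big(\frac rD\Big)^{\frac{m-1}2}\frac{dr}{D^{\beta+1}}
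\lc\eps^{-\frac{m-1}2}\int_0^\infty\frac{dr}{(h+|r-|\Im\zeta||)^{\beta+1}} .\qedhere
\]
\end{proof}

\section{An exact subordination formula}\label{sec:sub}

From now on $0<\eps\le1$ and $z=\eps-i$, and $K=K_\eps$ is the convolution kernel of $\eps^\alpha e^{-z\sqrt L}$. The classical identity
\[
e^{-z\sqrt\xi}=\sqrt{\frac z{4\pi}}\int_0^\infty e^{-z/(4s)}e^{-zs\xi}s^{-3/2}\,ds,\qquad\xi\ge0,
\]
extends analytically from $z>0$ to $\Re z>0$. Since $\|p_{zs}\|_1=\|p_z\|_1$, it gives
\begin{equation}\label{sub}
K=\eps^\alpha\sqrt{\frac z{4\pi}}\int_0^\infty e^{-z/(4s)}p_{zs}\,s^{-3/2}\,ds,
\end{equation}
with convergence in $L^1(G)$. We insert the inverse Fourier transform of \eqref{heat}. The resulting integral in $(s,\mu)$ converges absolutely, because $|\sinh zt|\ge\sinh\eps t$ and $\Re\coth zt>0$ for $t>0$. To state the outcome of the substitution $s=t/|\mu|$, let
\[
A(t)=t^{-3/2}(\sinh zt)^{-n},\qquad \Phi(t,x)=\frac14\Big(\frac zt+|x|^2\coth zt\Big),
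\]
and for $\ell\in\{-1,0,1\}$ and a function $b=b(t,|x|)$ put
\begin{equation}\label{I}
I_\ell[b](x,u)=\frac{\eps^\alpha\sqrt z}{(4\pi)^{n+1/2}}\int_0^\infty b\,A\,P_{n+\frac12+\ell}(\Phi,u)\,dt .
\end{equation}
Then
\begin{equation}\label{exact}
K=I_0[1].
\end{equation}

We shall use the abbreviations
\[
S=\sinh zt,\qquad w=\frac{t^2|x|^2}{S^2},\qquad y=|w|,\qquad \sigma=\frac{\eps(1+y)}{4t}.
\]
A prime denotes $\partial_t$ at fixed $x$. We have $|S|^2=\sinh^2\eps t+\sin^2t$ and
\[
\coth zt=\frac{\sinh2\eps t+i\sin2t}{2|S|^2},\qquad 4\Phi=\frac zt+\frac y{2t^2}(\sinh2\eps t+i\sin2t).
\]
Consequently, for all $t>0$,
\begin{equation}\label{phase}
\Re\Phi\ge\sigma,\qquad|\Im\Phi|\le\frac\sigma\eps,\qquad\Phi'=-\frac z{4t^2}(1+w).
\end{equation}
In particular, Lemma \ref{lem:P} applies with $\zeta=\Phi$. We also note that
\begin{equation}\label{S}
|S|\lc\min(1,t),\qquad|\cosh zt|\lc1\qquad\text{for }t\le2/\eps .
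\end{equation}

The next lemma removes the dimensions from the problem. For fixed $t$ we use $y$ in place of $|x|$ as the radial variable, and we set
\[
d\nu=\frac1{\sqrt\eps}\,\frac{|S|}{t^2}\,\frac{dy\,dt}{(1+y)^{3/2}},\qquad y>0,\quad 0<t\le2/\eps .
\]

\begin{lemma}\label{lem:size}
If $b$ vanishes for $t>2/\eps$, then
\[
\|I_\ell[b]\|_1\lc\int|b|\,\sigma^{-\ell}\,d\nu .
\]
If $\ell=0$, $M\ge1$, and the integral \eqref{I} is restricted to those $t$ for which $D(\Phi,u)\ge M\sigma$, then this bound improves by a factor $M^{-1}$.
\end{lemma}

\begin{proof}
Integrate first in $u$, using Lemma \ref{lem:P} with $h=\sigma$ or $h=M\sigma$, respectively. On radial functions $dx=c\,(|S|/t)^{2n}y^{n-1}dy$. As $\alpha-\frac{m-1}2=n\ge1$, it remains to observe that
\begin{equation}\label{density}
\eps^n|A|\,\sigma^{-n-\frac12}\,dx\,dt=\frac{c'}{\sqrt\eps}\Big(\frac{|S|}t\Big)^n\frac{y^{n-1}\,dy}{(1+y)^{n+1/2}}\,\frac{dt}t\lc d\nu,
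\end{equation}
by \eqref{S}.
\end{proof}

\section{Estimates in $L^1$}\label{sec:L1}

\subsection{\it Very small and very large $t$}
Crude bounds suffice for these ranges. By dilation, $\int|u|^{1/4}|p_{zs}|=s^{1/4}\int|u|^{1/4}|p_z|$, and by Hulanicki's theorem the last integral grows at most polynomially in $1/\eps$. Hence \eqref{sub} gives $\int|u|^{1/4}|K|\lc\eps^{\alpha-N}$ for some $N\ge1$ depending only on $G$. Put
\[
W=2\eps^{-4N},\qquad t_0=\eps^2/W .
\]
Choose a smooth function $\eta(t)$ supported in $[t_0,2/\eps]$ and equal to $1$ on $[2t_0,1/\eps]$, with $0\le\eta\le1$ and $|\eta'|\lc1/t$.

\begin{lemma}\label{lem:ends}
$\|K\|_{L^1(|u|>W)}+\|I_0[1-\eta]\|_{L^1(|u|\le W)}\lc\sqrt\eps$.
\end{lemma}

\begin{proof}
The first term is $O(\eps^\alpha)$ by the choice of $W$.

For $t\le2t_0$ we replace Lemma \ref{lem:P} by the trivial bound $|P_\beta(\Phi,u)|\lc\sigma^{-\beta-m}$. It gives
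\[
\int_{|u|\le W}|P_\beta(\Phi,u)|\,du\lc\sigma^{-\beta}(Wt/\eps)^m\lc\sigma^{-\beta}\,Wt/\eps .
\]
By \eqref{density} and $\alpha\ge n$, these $t$ contribute $\lc\eps^{-1/2}\int_0^{2t_0}(W/\eps)\,dt\lc\sqrt\eps$.

For $t\ge1/\eps$ we have $|S|\ge\eps t$ and $\Re\coth zt\ge\tanh\eps t\gtrsim1$, so that $\Re\Phi\gtrsim\eps/t+|x|^2$. By Lemma \ref{lem:P} with $h=\Re\Phi$, these $t$ contribute
\[
\lc\eps^n\int_{1/\eps}^\infty\int_{\R^{2n}}\frac{dx\,dt}{t^{3/2}(\eps t)^n(\eps/t+|x|^2)^{n+1/2}}\approx\eps^{n-\frac12}\le\sqrt\eps .\qedhere
\]
\end{proof}

\subsection{\it The integration by parts}
By \eqref{phase}, the phase is nearly stationary where $1+w$ is small. We introduce a parameter $R$ with
\begin{equation}\label{R}
1\le R\le\eps^{-1/6};
\end{equation}
for Theorem \ref{thm:L1} only $R=1$ is needed. Put
\[
\delta=R\sqrt{\eps t},\qquad\chi_R=\chi\big(|1+w|/\delta\big).
\]

\begin{lemma}\label{lem:ibp}
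$\|I_0[\eta(1-\chi_R)]\|_1\lc1/R$.
\end{lemma}

\begin{proof}
Let $b=\eta(1-\chi_R)$. Since $\partial_t[P_{n-1/2}(\Phi,u)]=-\Phi'P_{n+1/2}(\Phi,u)$, integration by parts gives
\[
I_0[b]=I_{-1}[\tilde b],\qquad\tilde b=\frac1{\Phi'}\Big(b'+b\,\frac{A'}A-b\,\frac{\Phi''}{\Phi'}\Big).
\]
On the support of $b$ we have $|1+w|\ge\max(\delta,|y-1|)$. Thus, by \eqref{phase},
\[
\frac\sigma{|\Phi'|}\le\eps t\,\frac{1+y}{|1+w|}\le2\eps t\,\Theta,\qquad\text{where }\Theta=\frac{1+y}{\delta+|y-1|}.
\]
Next, \eqref{S} and Taylor's formula for $t\le1$ give
\[
\Big|\frac{A'}A\Big|+\frac1t\lc\frac1{|S|},\qquad
|w'|=2y\,\frac{|S-zt\cosh zt|}{t|S|}\lc y\,\frac{\min(1,t)}{|S|}.
\]
Finally, $\Phi''/\Phi'=-2/t+w'/(1+w)$, and $|1+w|\approx\delta$ wherever $\chi_R'\ne0$. Hence $|b'|+|\Phi''/\Phi'|\lc1/t+|w'|/|1+w|$. Altogether,
\[
\sigma|\tilde b|\lc\frac{\eps t}{|S|}\big(\Theta+\min(1,t)\,\Theta^2\big).
\]
The integrals of $\Theta$ and $\Theta^2$ against $(1+y)^{-3/2}dy$ are $O(\log(2+1/\delta))$ and $O(1+1/\delta)$, respectively. By Lemma \ref{lem:size},
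\begin{align*}
\|I_{-1}[\tilde b]\|_1&\lc\sqrt\eps\int_{t_0}^{2/\eps}\Big(\log\Big(2+\frac1\delta\Big)+\frac{\min(1,t)}\delta\Big)\frac{dt}t\\
&\lc\sqrt\eps\,\log^2\frac2\eps+\frac1R\int_0^\infty\frac{\min(1,t)}{t^{3/2}}\,dt\lc\frac1R .\qedhere
\end{align*}
\end{proof}

\subsection{\it The nearly stationary part}
On the support of $\chi_R$ we have $|y-1|\le2\delta$. So for every set $J\subset(0,2/\eps]$,
\begin{equation}\label{stat}
\int_{t\in J}\chi_R\,d\nu\lc R\int_J\frac{\min(1,t)}{t^{3/2}}\,dt .
\end{equation}
The right side is $O(R)$, and it is $O(1/R)$ if $J$ does not meet $[R^{-4},R^4]$. We therefore define
\[
b_R=\chi_R\,\one_{[R^{-4},R^4]}(t),\qquad K^R=I_0[b_R].
\]
By \eqref{R} and \eqref{phase}, on the support of $b_R$ we have
\begin{equation}\label{supp}
\eta=1,\quad\eps t\le1,\quad\delta\le1,\quad y\le3,\quad\frac\eps{4t}\le\sigma\le\frac\eps t,\quad|\Im\Phi|\le\frac1t .
\end{equation}
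Let $K^R_{\rm far}$ be the part of the integral $I_0[b_R]$ in which $D(\Phi,u)\ge R^2\sigma$. Lemma \ref{lem:size} and \eqref{stat} give
\begin{equation}\label{KR}
\|K^R\|_1\lc R,\qquad\|K^R_{\rm far}\|_1\lc1/R,\qquad\|I_1[b_R]\|_1\lc R^5/\eps .
\end{equation}

\begin{prop}\label{prop:approx}
Under \eqref{R} we have $\|K-K^R\|_1\lc1/R$.
\end{prop}

\begin{proof}
By \eqref{exact},
\[
K-K^R=I_0[1-\eta]+I_0[\eta(1-\chi_R)]+I_0[\eta\chi_R-b_R].
\]
On $\{|u|\le W\}$ these three terms are controlled by Lemma \ref{lem:ends}, by Lemma \ref{lem:ibp}, and by Lemma \ref{lem:size} with \eqref{stat}.

If $|u|>W\ge2/\eps$, then \eqref{supp} gives $D(\Phi,u)\ge1/\eps\ge R^2\sigma$ on the support of $b_R$. So $K^R=K^R_{\rm far}$ in this region, and we apply Lemma \ref{lem:ends} to $K$ and \eqref{KR} to $K^R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Taking $R=1$ gives $\|K\|_1\lc1$, which is the first assertion. The second follows from \eqref{hul} and the identity
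\begin{equation}\label{factor}
h(\eps\sqrt L)e^{i\sqrt L}=\tilde h(\eps\sqrt L)\,e^{-z\sqrt L},\qquad\tilde h(s)=e^sh(s),
\end{equation}
with $\eps=1/\lambda$.
\end{proof}

\section{Concentration near the singular support}

For $g=(x,u)\in G$ and $t\in\R$ let
\[
F_g(t)=|x|^2\cos t+4|u|\sin t-\frac{\sin t}t .
\]
The equations $F_g(t)=F_g'(t)=0$ describe the singular support found in \cite{Na}, although we do not need this fact. In this form they have no poles, and the cusps require no special attention.

\begin{lemma}\label{lem:geo}
Fix $C_0>0$. For $R\ge1$ and $0<\rho\le1$ let $E$ be the set of all $g$ such that
\[
|F_g(t)|\le C_0\rho\quad\text{and}\quad|F_g'(t)|\le C_0\sqrt\rho\qquad\text{for some }t\in[-R^4,R^4].
\]
Then the product set $B_\rho E$ has measure $O(R^4\rho)$.
\end{lemma}

\begin{proof}
The vector $(F_g(t),F_g'(t))$ arises from $(|x|^2,4|u|)$ by a rotation and a bounded translation, both depending only on $t$. Hence $E$ and $B_\rho E$ lie in a fixed bounded set. On this set $F_g(t)$ and $F_g'(t)$ are Lipschitz in $g$, and $F_g''(t)$ is bounded, uniformly in $t$. Left multiplication by an element of $B_\rho$ moves a point of $E$ by a Euclidean distance $O(\rho)$.

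By Taylor's formula, every $g\in B_\rho E$ therefore satisfies $|F_g(t)|\lc\rho$ and $|F_g'(t)|\lc\sqrt\rho$ for some $t\in\sqrt\rho\,\Z\cap[-R^4,R^4]$. There are $O(R^4\rho^{-1/2})$ such $t$, and each confines $(|x|^2,4|u|)$ to a rectangle of area $O(\rho^{3/2})$. In the coordinates $(\xi,v)=(|x|^2,4|u|)$, Haar measure has the locally bounded density $c\,\xi^{n-1}v^{m-1}$. The lemma follows.
\end{proof}

For $s>0$ let $\Pi_s$ denote convolution in $u$ with the probability density $P_0(s,\cdot)$. Since $u$ is central, $f*\Pi_sk=(\Pi_sf)*k$.

\begin{prop}\label{prop:conc}
Let $R\ge1$, $R^6\eps\le\rho\le1$ and $s=\eps R^{-6}$. Then there is a set $E\subset G$ with $|B_\rho E|\lc R^4\rho$ such that
\[
\|K\|_{L^1(G\setminus E)}+\|K-\Pi_sK\|_1\lc1/R .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:approx} we may replace $K$ by $K^R$. From $\Pi_sP_\beta(\zeta,\cdot)=P_\beta(\zeta+s,\cdot)$ we get
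\[
K^R-\Pi_sK^R=\int_0^s\Pi_{s'}I_1[b_R]\,ds' .
\]
By \eqref{KR}, this has $L^1$ norm $\lc sR^5/\eps=1/R$.

In view of the bound for $K^R_{\rm far}$ in \eqref{KR}, it remains to show that $K^R-K^R_{\rm far}$ vanishes outside the set $E$ of Lemma \ref{lem:geo}, for a suitable $C_0$. Suppose it does not vanish at $g=(x,u)$. Then there are $t\in[R^{-4},R^4]$ and $v=\pm4|u|$ for which \eqref{supp} holds and
\[
|1+w|\le2\delta,\qquad|4\Phi+iv|\le4R^2\eps/t .
\]
It follows that $|v|\lc1/t$ and $|x|^2=y|S|^2/t^2\lc1/t$. Consider
\[
Z(\zeta,t)=|x|^2\cosh\zeta t+iv\sinh\zeta t+\frac{\zeta\sinh\zeta t}t .
\]
We have $Z(-i,t)=F_g(\pm t)$ and $Z(z,t)=S\,(4\Phi+iv)$, identically in $t$. At our value of $t$, \eqref{phase} and \eqref{S} give
\[
|Z(z,t)|\lc R^2\eps,\qquad
|\partial_tZ(z,t)|\lc|4\Phi+iv|+|S\Phi'|\lc\frac{R^2\eps+\delta}t\lc R^3\sqrt\eps .
\]
For $\zeta$ on the segment from $-i$ to $z$ we have $|\cosh\zeta t|\lc1$ and $|\sinh\zeta t|\lc\min(1,t)$. Differentiation then shows that $\partial_\zeta Z=O(1)$ and $\partial_\zeta\partial_tZ=O(1+1/t)=O(R^4)$. The segment has length $\eps$, so
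\[
|F_g(\pm t)|\lc R^2\eps\le\rho,\qquad|F_g'(\pm t)|\lc R^3\sqrt\eps\le\sqrt\rho .
\]
Thus $g\in E$ if $C_0$ is large enough.
\end{proof}

\section{Estimates for atoms}

Let $\kappa=1/(6m+6)$. The following estimate requires no cancellation.

\begin{lemma}\label{lem:gain}
If $\rho\ge\eps$ and $f$ is supported in $B_\rho$, then
\[
\|f*K_\eps\|_1\lc\Big(\frac\eps{\min(\rho,1)}\Big)^\kappa|B_\rho|^{1/2}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
If $\rho>1$, then $B_\rho$ is covered by $O(|B_\rho|)$ left translates of $B_1$, and the Cauchy--Schwarz inequality reduces the claim to the case $\rho=1$. So let $\rho\le1$ and $\|f\|_2=|B_\rho|^{-1/2}$; then $\|f\|_1\le1$.

Apply Proposition \ref{prop:conc} with $R=(\rho/\eps)^\kappa$. Since $f*(K\one_E)$ vanishes outside $B_\rho E$,
\[
\|f*K\|_1\le\|K\|_{L^1(G\setminus E)}+\|K-\Pi_sK\|_1+|B_\rho E|^{1/2}\|(\Pi_sf)*K\|_2 .
\]
The first two terms are $O(1/R)$. Convolution with $K$ has norm at most $\eps^\alpha$ on $L^2$. As $f$ is supported in $\{|u|\le\rho^2\}$, Young's inequality in $u$ gives
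\[
\|\Pi_sf\|_2\le\|P_0(s,\cdot)\|_2\,\|f\|_{L^2_x(L^1_u)}\lc s^{-m/2}\rho^m\|f\|_2\approx s^{-m/2}\rho^{-n}.
\]
Hence the third term is
\[
\lc R^2\rho^{1/2}\eps^\alpha(\eps R^{-6})^{-m/2}\rho^{-n}=R^{3m+2}(\eps/\rho)^{n-\frac12}\le R^{3m+2}(\eps/\rho)^{\frac12}=\frac1R .\qedhere
\]
\end{proof}

For $j\ge0$ put $T_j=\psi(2^{-j}\sqrt L)e^{i\sqrt L}$.

\begin{prop}\label{prop:atom}
Let $1<q\le2$. If $f\in L^q$ is supported in a ball $B$ and $\int f=0$, then
\[
\sum_{j\ge0}2^{-j\alpha}\|T_jf\|_1\lc|B|^{1-1/q}\|f\|_q .
\]
\end{prop}

\begin{proof}
By left invariance we may take $B=B_\rho$. With $\eps=2^{-j}$, formula \eqref{factor} gives
\[
2^{-j\alpha}T_jf=\big(\tilde\psi(\eps\sqrt L)f\big)*K_\eps=\tilde\psi(\eps\sqrt L)(f*K_\eps).
\]

If $2^j\rho\le1$ we use the first expression. The Schwartz kernel $\varphi$ of $\tilde\psi(\sqrt L)$ satisfies $\|\varphi(g^{-1}\cdot)-\varphi\|_1\lc r$ for $g\in B_r$, $r\le1$. By cancellation and scaling, $\|\tilde\psi(\eps\sqrt L)f\|_1\lc2^j\rho\|f\|_1$. Since $\|K_\eps\|_1\lc1$, these $j$ contribute $O(\|f\|_1)$, and $\|f\|_1\le|B|^{1-1/q}\|f\|_q$.

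If $2^j\rho>1$ we use the second expression and \eqref{hul}. Riesz--Thorin interpolation between Lemma \ref{lem:gain} and the bound $\|K_\eps\|_1\lc1$ gives
\[
2^{-j\alpha}\|T_jf\|_1\lc\big(2^j\min(\rho,1)\big)^{-2\kappa(1-1/q)}|B|^{1-1/q}\|f\|_q .
\]
The sum over these $j$ is a convergent geometric series with bounded first term.
\end{proof}

\section{Interpolation and conclusion}\label{sec:int}

\begin{prop}\label{prop:lp}
For $1<p\le2$,
\[
\Big(\sum_{j\ge0}\big\|2^{-j\gamma(p)}T_jf\big\|_p^p\Big)^{1/p}\lc\|f\|_p .
\]
\end{prop}

\begin{proof}
Let $\omega$ be the measure on $G\times\{0,1,2,\dots\}$ which equals $2^{-2j\alpha}dg$ on the $j$th copy of $G$, and let $\mathcal Tf(g,j)=2^{j\alpha}T_jf(g)$. Since $p\gamma(p)=(2-p)\alpha$, the claim is that $\mathcal T$ maps $L^p(G)$ boundedly to $L^p(\omega)$. For $p=2$ this follows from the spectral theorem. By the Marcinkiewicz theorem it suffices to prove weak type $(q,q)$ for $1<q<2$.

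Given $f\in L^q$ and $\lambda>0$, apply the Calder\'on--Zygmund decomposition \cite[Ch.~I, \S4]{St} to $|f|^q$ at height $\lambda^q$. It yields $f=h+\sum_if_i$, where each $f_i$ has integral zero and is supported in a ball $B^i$, and
\[
\|h\|_2^2\lc\lambda^{2-q}\|f\|_q^q,\qquad\|f_i\|_q\lc\lambda|B^i|^{1/q},\qquad\sum_i|B^i|\lc\lambda^{-q}\|f\|_q^q .
\]
The series $\sum f_i$ converges in $L^1$, where each $T_j$ is bounded. Proposition \ref{prop:atom} gives $\|\mathcal Tf_i\|_{L^1(\omega)}\lc\lambda|B^i|$. Therefore
\[
\omega\{|\mathcal Tf|>\lambda\}\lc\lambda^{-2}\|h\|_2^2+\lambda^{-1}\sum_i\|\mathcal Tf_i\|_{L^1(\omega)}\lc\lambda^{-q}\|f\|_q^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:H1}]
Let $\tau=1$, $1\le p\le2$ and $a\in S^{-\gamma(p)}$; note that $\gamma(1)=\alpha$. Put $\psi_0(s)=1-\sum_{j\ge0}\psi(2^{-j}s)^2$ and $a_j(s)=2^{j\gamma(p)}a(2^js)\psi(s)$. Then
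\begin{equation}\label{dec}
a(\sqrt L)e^{i\sqrt L}=(a\psi_0)(\sqrt L)e^{i\sqrt L}+\sum_{j\ge0}a_j(2^{-j}\sqrt L)\,2^{-j\gamma(p)}T_j .
\end{equation}
The multiplier of the first term equals
\[
a(0)\psi_0(s)+\sum_{j<0}\big(a(s)e^{is}-a(0)\big)\psi(2^{-j}s)^2 .
\]
Here $\psi_0(\sqrt L)$ has a Schwartz kernel, and by \eqref{hul} the $j$th summand defines an operator of norm $O(2^j)$ on $L^1$. So the first term in \eqref{dec} is bounded on $L^1$ and $L^2$, hence on $L^p$.

The $a_j$ are uniformly bounded in every $C^N$ norm. Consequently
\[
\Big\|\sum_{j\ge0}a_j(2^{-j}\sqrt L)h_j\Big\|_r\lc\Big(\sum_{j\ge0}\|h_j\|_r^r\Big)^{1/r}
\]
holds for $r=1$ by \eqref{hul}, for $r=2$ by almost orthogonality, and for $r=p$ by interpolation. We take $h_j=2^{-j\gamma(p)}T_jf$.

For $p=1$, Proposition \ref{prop:atom} with $q=2$ gives $\sum_j\|h_j\|_1\lc\|f\|_{H^1}$, since each $T_j$ is continuous on $L^1$. This proves Theorem \ref{thm:H1}. For $1<p\le2$, Proposition \ref{prop:lp} gives the operator bound in Theorem \ref{thm:main}. The case $2<p<\infty$ follows by duality.

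Finally, let $\gamma\ge\gamma(p)$. Each of the functions
\[
(1+s^2)^{-\frac\gamma2}\cos s,\qquad(1+s^2)^{\frac{1-\gamma}2}\,\frac{\sin s}s
\]
has the form $a_+(s)e^{is}+a_-(s)e^{-is}$ with $a_\pm\in S^{-\gamma(p)}$. For the second one, split off a smooth compactly supported part near $s=0$ and include it in $a_+$. Evaluated at $\tau\sqrt L$, both functions thus give operators that are bounded on $L^p$ uniformly in $\tau$, and \eqref{sob} follows.
\end{proof}

\end{document}
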